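\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\btn}{\boxtimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Segal Operations\\ from the Additivity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gunnarsson and Staffeldt constructed operations
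$\theta^n\colon A(X)\to A(X{\times}B\Sigma_n)$ for a connected simplicial
abelian group $X$, proved that together they form an $E_\infty$-map, and
computed their composites with the transfer. We give a short proof of these
results. The coherence comes from one observation: passage to the associated
graded object is a multiplicative idempotent, the additivity theorem makes it
invertible on $K$-theory, and so it is the identity as an $E_\infty$-map.
The transfer formula is the linear term of Newton's identity.
\end{abstract}

\section{Introduction}\label{Introduction}
Throughout, $X$ is a connected simplicial abelian group, written
multiplicatively, $\tau^k\colon X\to X$ is its $k$th power map, and $B\Sigma_n$
is the classifying space of the $n$th symmetric group. The purpose of this paper
is to construct the Segal operations
\[
 \theta^n\colon A(X)\longrightarrow A(X\times B\Sigma_n)
\]
by a short argument and to prove theorems \ref{main1} and \ref{main2} below.

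These operations originate in Segal's proof of the Kahn--Priddy theorem
\cite{SegalOps}. Waldhausen \cite{W82} carried them over from stable homotopy
to $A(*)$. Gunnarsson and Schw\"anzl \cite{GSch}, building on Grayson
\cite{Grayson}, developed machinery that makes the total operation an infinite
loop map. Gunnarsson and Staffeldt used that machinery to prove the two theorems
that concern us \cite[Theorems 1.1 and 1.2]{GS}.

\begin{theorem}\label{main1}
Give $\{1\}\times\prod_{n\ge1}A(X\times B\Sigma_n)$ the $E_\infty$-structure
induced by the box-tensor pairings
$A(X{\times}B\Sigma_a)\times A(X{\times}B\Sigma_b)\to A(X{\times}B\Sigma_{a+b})$.
There is an $E_\infty$-map
\[
 \theta=(1,\theta^1,\theta^2,\dots)\colon
 A(X)\longrightarrow\{1\}\times\prod_{n\ge1}A(X\times B\Sigma_n)
\]
whose component $\theta^1$ is the identity.
\end{theorem}

Write $\phi_n\colon A(X{\times}B\Sigma_n)\to A(X{\times}E\Sigma_n)\simeq A(X)$
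for the transfer.

\begin{theorem}\label{main2}
For all $n\ge1$ and $j>0$, these operations satisfy
\[
 (\phi_n\theta^n)_*=(-1)^{n-1}(n-1)!\,\tau^n_*\colon
 \pi_jA(X)\longrightarrow\pi_jA(X).
\]
\end{theorem}

On a retractive space $Y$ the $n$th operation is given by $\Theta^nY$, the
$n$th smash power modulo the fat diagonal. The total functor $\Theta$ visibly
turns sums into products. Since $A(X)$ is a telescope, along suspension, of group
completions of categories of spherical objects, only one more relation is
needed, namely
\[
 \Theta(Y)\cdot\Theta(\Sigma Y)\simeq1
 \qquad\text{as $E_\infty$-maps in the variable $Y$.}
\]
The left side is the associated graded of a filtration on $\Theta$ of the cone
on $Y$. The associated graded functor $\gr$ is symmetric monoidal and satisfies
$\gr\circ\gr=\gr$. By the additivity theorem it induces an equivalence on
$K$-theory, and this can be checked without regard to products. An invertible
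idempotent is the identity, so the relation holds with all its coherence.

This argument replaces most of the proof in \cite{GS}. We do not need the
iterated $G_\bullet$-construction, Grayson's multisimplicial operations and
their axioms, LaPlaza's coherence theorem, Thomason's homotopy colimits, or the
$K$-theory of non-free $\Sigma_n$-spaces and its splitting. We rely on four
standard theorems, each stated where it is used: additivity, the existence of
products in $K$-theory, Waldhausen's theorem on spherical objects, and group
completion. Forms of all four are also used in \cite{GS}, and none of them
involves the operations. No result of \cite{GS}, \cite{GSch} or \cite{W82} is
assumed.

Several ingredients come from earlier work. The functor $\Theta$, the passage
through spherical objects, and the use of vanishing products on spheres are
taken from \cite{SegalOps,W82,GS}. Our cofibration sequence is a variant of
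\cite[Proposition 8.2]{GS} and \cite[Proposition 2.7]{W82}, arranged to stay over
$X$ instead of $X^n$. Filtering a power by the number of factors outside a
subobject is the classical way to treat such operations up to homotopy; what we
add is the idempotent argument that makes it coherent. A related use of
additivity underlies the theorem of Barwick, Glasman, Mathew and Nikolaus
\cite{BGMN} that polynomial functors of stable $\infty$-categories act on
$K$-theory spaces. They note that their theorem does not yield Segal's
operations. Balderrama \cite{Bal} has recently given short proofs of Kahn--Priddy
theorems in chromatic, motivic and synthetic homotopy theory by means of norms.

Section \ref{Spaces} sets up retractive spaces and their products. Section
\ref{Cofibration} introduces $\Theta$ and the cofibration sequence, and section
\ref{Einfty} describes the target of $\theta$. The relation above is proved in
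section \ref{Suspension}. Theorem \ref{main1} follows in section
\ref{Operations}, and theorem \ref{main2} in section \ref{Transfer}.

We close with two comments on applications. The theorem of Kahn--Priddy type in
\cite[Theorem 1.4]{GS} is deduced there from theorem \ref{main2}, and that
deduction is unchanged. Also, theorem \ref{newton} computes $\phi_n\theta^n$ on
every finite complex, and for $X=*$ it gives Waldhausen's polynomial
$x(x-1)\cdots(x-n+1)$.

\section{The symmetric monoidal category of filtered retractive spaces}
\label{Spaces}
For a Waldhausen category $\cA$, put $K(\cA)=\Omega|wS_\bullet\cA|$ and let
$\iota\colon|w\cA|\to K(\cA)$ be the canonical map. Let $\cC=\mathcal R_f(X)$ be
the category of simplicial sets $Y\supset X$ with a retraction $r\colon Y\to X$
and with finitely many nondegenerate simplices outside $X$. Its cofibrations are
the injections, its weak equivalences are the weak homotopy equivalences, and
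$A(X)=K(\cC)$.

Call a simplex $y$ outside $X$, degenerate or not, a \emph{cell}, and call $r(y)$
its \emph{label}. The map $Y\to(Y/X)\times X$ identifies $Y$ with the set of pairs
$(y,x)$ such that $y=*$ or $x=r(y)$. So an object of $\cC$ amounts to a finite
pointed simplicial set whose non-base $q$-simplices have labels in $X_q$, with
$r(\alpha^*y)=\alpha^*r(y)$ for each simplicial operator $\alpha$ such that
$\alpha^*y\ne*$. A morphism amounts to a pointed map $f$ with $r(fy)=r(y)$
whenever $fy\neq*$. We use this description from now on. Wedges and pushouts are
those of pointed simplicial sets, but weak equivalences are still tested on the
retractive spaces. The exact functor $\tau^k_*$, pushout along $\tau^k$, raises
each label to its $k$th power.

Let $Y\wedge Z$ be the smash product, with $(y,z)$ labelled by $r(y)r(z)$. The
corresponding retractive space is
\begin{equation}\label{smash}
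 X\cup_{Y\times X\,\cup\,X\times Z}(Y\times Z),
\end{equation}
which is the product $\wedge_\mu$ of \cite{GS}. A finite pointed simplicial set is
regarded as an object of $\cC$ with all labels $1$; thus $S^0$ is the unit.
Labelled pointed simplicial sets, with this product, are the $X_+$-comodules of
Hess and Shipley \cite{HS}.

\begin{definition}
A \emph{filtration} of $Y$ gives each cell a \emph{weight} in $\{0,1,2,\dots\}$
so that simplicial operators do not raise weights. The cells of weight at most
$i$ form a subobject $F_iY$. Maps of filtered objects must not raise weights.
Cofibrations are the injections preserving weights, and weak equivalences are
the maps that are weak equivalences on every $F_i$. In $Y\wedge Z$ weights are
added. An unfiltered object is given weight $0$.
\end{definition}

This is the usual Waldhausen structure on filtered objects
\cite[Section 1.1]{W85}. We call a product \emph{biexact} if it is exact in each
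variable and the pushout-product of two cofibrations is a cofibration.

\begin{lemma}\label{biexact}
On $\cC$, and on filtered objects, $\wedge$ is a biexact symmetric monoidal
product.
\end{lemma}
\begin{proof}
The associativity, symmetry and unit isomorphisms of pointed simplicial sets
preserve labels and weights, so coherence is inherited. In each simplicial degree
a cofibration is the inclusion of a wedge summand. The assertions about
cofibrations and pushouts therefore follow from distributivity. In $\cC$ the
product preserves weak equivalences, by the gluing lemma applied to
\eqref{smash}. For filtered objects,
\[
 F_p(Y\wedge Z)=\bigcup_{i=0}^pF_iY\wedge F_{p-i}Z,
\]
and the $i$th term meets the union of the earlier ones in
$F_{i-1}Y\wedge F_{p-i}Z$. So the gluing lemma applies again.
\end{proof}

Let $\cD_n$ be the category of objects of $\cC$ with a $\Sigma_n$-action that is
free on cells. Let $\cF_n$ be the category of such objects with an invariant
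filtration whose weights are at most $n$. Cofibrations and weak equivalences are
detected by forgetting the action. We view objects of
\[
 \cD=\prod_{n\ge0}\cD_n\qquad\text{and}\qquad\cF=\prod_{n\ge0}\cF_n
\]
as functors on finite sets and bijections. Both categories are symmetric
monoidal under the usual product of symmetric sequences,
\[
 (Y\btn Z)(S)=\bigvee_{T\subset S}Y(T)\wedge Z(S\smallsetminus T).
\]
Its components
$\operatorname{Ind}_{\Sigma_a\times\Sigma_b}^{\Sigma_{a+b}}(Y_a\wedge Z_b)$ are
the \emph{box-tensor pairings}. They are biexact by lemma \ref{biexact}. The next
lemma recalls the standard model for the targets of the operations.

\begin{lemma}\label{model}
There is an equivalence $A(X\times B\Sigma_n)\simeq K(\cD_n)$ under which
$\phi_n$ is induced by forgetting the action.
\end{lemma}
\begin{proof}
We may replace finite objects by homotopy finite ones
\cite[Proposition 2.1.1]{W85}. Put $E=E\Sigma_n$. Pullback identifies retractive
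spaces over $X\times B\Sigma_n$ with retractive $\Sigma_n$-spaces over
$X\times E$. Pushout along $X\times E\to X$ is exact, and so is its right adjoint
$-\times E$. Because $E$ is contractible, the unit and counit are weak
equivalences, and both functors turn the attachment of a free orbit of simplices
into another such attachment, up to weak equivalence. Hence they preserve
homotopy finiteness and are inverse equivalences on $K$-theory. Finally, $\phi_n$
pulls back to $X\times E$, forgets the action, and pushes out to $X$. The last two
steps commute.
\end{proof}

\section{A fundamental cofibration sequence}\label{Cofibration}
In this section $Y$ is a filtered object.

\begin{definition}
Let $\Theta^nY$ be the quotient of $Y^{\wedge n}$ by the subobject of tuples with
two equal entries, and put $\Theta Y=(\Theta^nY)_{n\ge0}$.
\end{definition}

The $q$-cells of $(\Theta Y)(S)$ are the injections of $S$ into the set of
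$q$-cells of $Y$. In particular $\Sigma_n$ acts freely on the cells of
$\Theta^nY$, and $\Theta^0Y=S^0$ and $\Theta^1Y=Y$. An injection of $S$ into a
disjoint union of two sets is a subset $T\subset S$ together with injections of
$T$ and $S\smallsetminus T$ into the respective sets. This gives a natural
isomorphism
\begin{equation}\label{exponential}
 \Theta(Y\vee Z)\cong\Theta Y\btn\Theta Z.
\end{equation}
It makes $\Theta$ a symmetric monoidal functor from $\vee$ to $\btn$, since each
route around a coherence diagram sends a family of injections to their union.

For $k\ge1$ and $l\ge0$, let $T_k^lY$ be the pointed simplicial set
$\Theta^{l+1}Y$ with its first entry counted $k$ times in both label and weight.
Thus the cell $(y_0,\dots,y_l)$ has label $r(y_0)^kr(y_1)\cdots r(y_l)$.
Forgetting group actions, we have $T_1^l=\Theta^{l+1}$. The object $T_k^0Y$ is
$\tau^k_*Y$ with its weights multiplied by $k$.

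\begin{proposition}[Compare \cite{GS}, Proposition 8.2]\label{sequence}
For $k,l\ge1$ there is a natural cofibration sequence
\begin{equation}\label{cofseq}
 \bigvee_{i=1}^{l}T_{k+1}^{l-1}Y\ \rightarrowtail\
 T_k^0Y\wedge\Theta^lY\ \twoheadrightarrow\ T_k^lY .
\end{equation}
All the functors $T_k^l$ and $\Theta^n$ preserve weak equivalences.
\end{proposition}
\begin{proof}
The cells of the middle term are the tuples $(y_0,\dots,y_l)$ with
$y_1,\dots,y_l$ distinct. For each $i\ge1$, those with $y_0=y_i$ form a subobject,
and deleting $y_i$ identifies it with $T_{k+1}^{l-1}Y$. No cell lies in two of
these subobjects, and collapsing all of them leaves $T_k^lY$.

The functor $T_k^0$ preserves weak equivalences, because
$F_pT_k^0Y=\tau^k_*F_{\lfloor p/k\rfloor}Y$. Since $\Theta^l=T_1^{l-1}$, the same
follows for every $T_k^l$ by induction on $l$, using \eqref{cofseq}, lemma
\ref{biexact} and the gluing lemma.
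\end{proof}

\section{The $E_\infty$-structure on the target}\label{Einfty}
Equations between $E_\infty$-maps are meant in the homotopy category of
$E_\infty$-spaces. We identify grouplike $E_\infty$-spaces with connective
spectra. The wedge makes $M=|w\cC|$ an $E_\infty$-space. It also induces the
additive $E_\infty$-structure of $A(X)$, and $\iota\colon M\to A(X)$ is an
$E_\infty$-map. Products are handled by the following standard fact.

\begin{theorem}[\cite{BM}, Theorem 2.6 and Corollary 2.8]\label{products}
If a Waldhausen category $\cA$ has a biexact symmetric monoidal product, then its
$K$-theory symmetric spectrum is naturally an $E_\infty$ ring spectrum.
\end{theorem}

The zeroth space of that spectrum is $|w\cA|$, with the given product. So
$K(\cA)$ is an $E_\infty$-space under multiplication and $\iota$ is a
multiplicative $E_\infty$-map. All of this is natural for exact symmetric monoidal
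functors and their monoidal isomorphisms.

By a \emph{graded category} we mean a product $\cA=\prod_{n\ge0}\cA_n$ of
Waldhausen categories with a symmetric monoidal structure assembled from biexact
pairings $\cA_a\times\cA_b\to\cA_{a+b}$ and a unit in $\cA_0$. Examples are $\cD$
and $\cF$. Discarding the degrees above $N$ gives a symmetric monoidal quotient
$\cA_{\le N}$. In multiplicative $E_\infty$-spaces, form
\[
 U(\cA)=\holim_N\ \hofib_1\bigl(K(\cA_{\le N})\to K(\cA_0)\bigr),
\]
where the fiber is taken over the unit. This is functorial for exact symmetric
monoidal functors that respect degrees, and it has two further properties.
\begin{enumerate}
\item Since $K$ preserves finite products, the underlying space of $U(\cA)$ is
$\{1\}\times\prod_{n\ge1}K(\cA_n)$, multiplied like power series. It is grouplike,
because a power series with constant term $1$ is invertible.
\item A symmetric monoidal functor $\Phi\colon(w\cC,\vee)\to w\cA$ whose degree
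zero part is constant at the unit gives an $E_\infty$-map
$[\Phi]\colon M\to U(\cA)$, naturally in $\cA$. Its components are the maps
$\iota\circ|\Phi_n|$.
\end{enumerate}
By lemma \ref{model}, $U(\cD)$ is the target in theorem \ref{main1}, with the
$E_\infty$-structure induced by the box-tensor pairings. (In \cite{GS} the same
pairings are made coherent in a model built from $G_\bullet$. We use only the
formal properties just listed.) By \eqref{exponential} and proposition
\ref{sequence}, we have an $E_\infty$-map
\[
 [\Theta]\colon M\longrightarrow U(\cD).
\]

When power series with constant term $1$ are multiplied, their linear terms add.
We need the coherent form of this statement.

\begin{lemma}\label{linear}
The projection $U(\cD)\to K(\cD_1)=A(X)$ is an $E_\infty$-map to the additive
structure of $A(X)$.
\end{lemma}
\begin{proof}
Let $\cE(k)$ be the graded category with $\cC$ in degree $0$, with $\cC^k$ in
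degree $1$, with zero in higher degrees, and with pairings $\wedge$. Since $\wedge$
distributes over $\vee$, taking wedges of coordinates makes $k\mapsto\cE(k)$ a
$\Gamma$-object of graded categories, up to the canonical isomorphisms of
coproducts. Hence $k\mapsto U(\cE(k))$ is a special $\Gamma$-object, or commutative
monoid, in $E_\infty$-spaces. Its underlying $\Gamma$-space $k\mapsto K(\cC^k)$ is
$A(X)$ with its addition.

By the Eckmann--Hilton principle \cite[Corollary 2.5]{GGN}, an $E_\infty$-space is
a commutative monoid in $E_\infty$-spaces in only one way, namely under its own
operation. So the projection $U(\cE(1))\to A(X)$ is an $E_\infty$-map. Compose it
with the map induced by the truncation $\cD\to\cD_{\le1}=\cE(1)$.
\end{proof}

\section{Suspension}\label{Suspension}
Base $\Delta^1$ at one vertex. The cone and suspension functors of $\cC$ are
$CY=\Delta^1\wedge Y$ and $\Sigma Y=S^1\wedge Y$, where
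$S^1=\Delta^1/\partial\Delta^1$. They preserve wedges, so they are
$E_\infty$-self-maps of $M$. The following is the main step of the paper.

\begin{theorem}\label{inverse}
In the group of $E_\infty$-maps $M\to U(\cD)$ we have
$[\Theta]\circ\Sigma=[\Theta]^{-1}$.
\end{theorem}

Recall the additivity theorem \cite[Proposition 1.3.2 and Theorem 1.4.2]{W85}: a
cofibration sequence $G'\rightarrowtail G\twoheadrightarrow G''$ of exact functors
gives $K(G)=K(G')+K(G'')$, as maps of spectra.

For a filtered object put $\gr Y=\bigvee_iF_iY/F_{i-1}Y$, with the $i$th summand in
weight $i$. Thus $\gr Y$ has the same cells, labels and weights as $Y$. The only
change is that when a simplicial operator or a morphism would lower the weight of a
cell, it now sends that cell to the base point. The weight of a tuple drops exactly
when the weight of some entry drops. Hence
\begin{equation}\label{gr}
 \gr\gr Y=\gr Y,\qquad \gr(Y\wedge Z)=\gr Y\wedge\gr Z,\qquad
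 \gr\Theta Y=\Theta\gr Y .
\end{equation}
These identifications are the identity on cells, so they respect all the monoidal
structure maps. In particular, $\gr$ is an idempotent exact symmetric monoidal
endofunctor of $\cF$.

\begin{lemma}\label{idempotent}
The $E_\infty$-map $U(\gr)\colon U(\cF)\to U(\cF)$ is the identity.
\end{lemma}
\begin{proof}
Give $F_iY$ and $F_iY/F_{i-1}Y$ the weights inherited from $Y$. Then
$F_{i-1}\rightarrowtail F_i\twoheadrightarrow F_i/F_{i-1}$ is a cofibration sequence
of exact endofunctors of $\cF_n$, and $F_n=\id$. By additivity, the self-map
$K(\gr)$ of each space $K(\cF_n)$ is homotopic to the identity. So $U(\gr)$ is an
equivalence of underlying spaces, and hence an isomorphism in the homotopy category
of $E_\infty$-spaces. In that category $U(\gr)\circ U(\gr)=U(\gr)$, and we may cancel
one factor.
\end{proof}

\begin{proof}[Proof of theorem \ref{inverse}]
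Let $I$ be $\Delta^1$ with the filtration $F_0I=\partial\Delta^1=S^0$ and
$F_1I=\Delta^1$. Then $\gr I=S^0\vee S^1$. For $Y\in\cC$ put
$\Psi Y=\Theta(I\wedge Y)$. In degree $n$ its weights are at most $n$. By
\eqref{exponential} and proposition \ref{sequence}, $\Psi$ is a symmetric monoidal
functor $w\cC\to w\cF$.

Let $u\colon\cF\to\cD$ forget the weights. By \eqref{gr} we have
\[
 u\Psi Y=\Theta(CY)\qquad\text{and}\qquad u\gr\Psi Y=\Theta(Y\vee\Sigma Y),
\]
as symmetric monoidal functors of $Y$. Lemma \ref{idempotent} now gives
\[
 [\Theta]\cdot([\Theta]\circ\Sigma)
 =U(u)\circ U(\gr)\circ[\Psi]=U(u)\circ[\Psi]=[\Theta]\circ C .
\]
The map $CY\to*$ is a monoidal natural weak equivalence. Therefore $C$ is the
trivial $E_\infty$-self-map of $M$, and $[\Theta]\circ C=1$.
\end{proof}

\section{Defining the operations}\label{Operations}
A retractive space $Y$ is \emph{$m$-spherical} if $H_*(Y,X;\mathbf Z[\pi_1X])$ is
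concentrated in degree $m$ and is stably free there. Let $M_m\subset M$ be the
realization of the category of $m$-spherical objects and weak equivalences. Let
$L_m$ be its group completion, and let $\iota_m\colon L_m\to A(X)$ be the
$E_\infty$-map extending $\iota$.

\begin{theorem}[\cite{W85}, Theorems 1.7.1 and 1.8.1; see also Proposition 2.2.2]
\label{spherical}
The maps $\iota_m$ induce an isomorphism
$\colim_m\pi_*L_m\to\colim_m\pi_*A(X)$, both colimits being taken along $\Sigma$.
\end{theorem}

Additivity, applied to $\id\rightarrowtail C\twoheadrightarrow\Sigma$, shows that
$\Sigma=-\id$ on the spectrum of $A(X)$. Hence
$\iota_{m+1}\circ(-\Sigma)=\iota_m$, and theorem \ref{spherical} says that the maps
$\iota_m$ identify $A(X)$ with the mapping telescope of the sequence of connective
spectra
\begin{equation}\label{telescope}
 L_0\xrightarrow{\,-\Sigma\,}L_1\xrightarrow{\,-\Sigma\,}L_2
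 \xrightarrow{\,-\Sigma\,}\cdots .
\end{equation}

We also use the group completion theorem, which says that
$h_*(L_m)=h_*(M_m)[(\pi_0M_m)^{-1}]$ for every homology theory $h$. See \cite{MS},
and \cite[Theorem 1]{Nik} for this formulation. It yields a variant of Segal's
principle \cite[Proposition 4.1]{SegalGamma} that applies to maps which are not
additive. Let $c_m\colon M_m\times M_{m+1}\to M$ be given by the wedge.

\begin{lemma}\label{detect}
Let $\mathbf E$ be a spectrum and let $g\colon A(X)\to\Omega^\infty\mathbf E$ be a
map of spaces with $g\iota c_m\simeq0$ for all $m$. Then $gx\simeq0$ for every map
$x\colon P\to A(X)$ from a finite complex.
\end{lemma}
\begin{proof}
Since $P$ is finite, $x$ lifts to some $L_m$. Apply the group completion theorem to
the homology theory with $h_0(-)=[\Sigma^\infty_+P,\Sigma^\infty_+(-)]$. It provides
an $m$-spherical object $Y_0$ and a factorization of $\Sigma^\infty_+x$ as
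\[
 \Sigma^\infty_+P\xrightarrow{\ s\ }\Sigma^\infty_+M_m
 \xrightarrow{\ \Sigma^\infty_+t\ }\Sigma^\infty_+A(X),
 \qquad t(Y)=\iota(Y)-\iota(Y_0).
\]
Now $t\simeq\iota c_m(-,\Sigma Y_0)$, so $gt\simeq0$. The adjoint
$\Sigma^\infty_+P\to\mathbf E$ of $gx$ is $s$ followed by the adjoint of $gt$, and is
therefore zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Since $U(\cD)$ is grouplike, the restriction of $[\Theta]$ to $M_m$ extends uniquely
to an $E_\infty$-map $f_m\colon L_m\to U(\cD)$. By theorem \ref{inverse},
$f_{m+1}\circ(-\Sigma)=f_m$. To map out of the telescope \eqref{telescope} it suffices
to choose one homotopy of spectrum maps for each $m$. So we obtain an $E_\infty$-map
$f\colon A(X)\to U(\cD)$ with $f\iota_m=f_m$. As $f\iota$ and $[\Theta]$ both take
sums to products, $f\iota c_m\simeq[\Theta]c_m$ for all $m$.

Let $\varepsilon\colon A(X)\to A(X)$ be the degree one component of $f$. It is an
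$E_\infty$-map by lemma \ref{linear}. Since $\Theta^1=\id$, we have
$\varepsilon\iota c_m\simeq\iota c_m$. Lemma \ref{detect}, applied to
$\varepsilon-\id$, shows that $\varepsilon$ is the identity on homotopy groups. So
$\varepsilon$ is an equivalence, and we define
\[
 \theta=f\circ\varepsilon^{-1}\colon A(X)\longrightarrow U(\cD).
\]
This is an $E_\infty$-map, and $\theta^1=\varepsilon\circ\varepsilon^{-1}=\id$.
\end{proof}

Since $\varepsilon^{-1}\iota c_m\simeq\iota c_m$, the construction also gives
\begin{equation}\label{extends}
 \theta\iota c_m\simeq[\Theta]c_m\qquad\text{for all }m.
\end{equation}

\begin{remark}
By lemma \ref{detect}, any $H$-map $A(X)\to U(\cD)$ that extends $[\Theta]$ on
spherical objects agrees with $\theta$ on all finite complexes. In particular, the
choices made above have no effect there.
\end{remark}

\section{The transfer formula}\label{Transfer}
For a space $P$, the set $[P,A(X)]$ of unbased homotopy classes is a commutative ring
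by theorem \ref{products}. Put $e_n=\phi_n\theta^n$ for $n\ge1$, and $e_0=1$. The
next formula is Newton's identity, with $e_n$ in the role of $n!$ times an elementary
symmetric function and $\tau^k_*$ in the role of a power sum.

\begin{theorem}\label{newton}
For every finite complex $P$, every $x\in[P,A(X)]$ and every $n\ge1$,
\begin{equation}\label{newtonformula}
 e_n(x)=\sum_{k=1}^n(-1)^{k-1}\frac{(n-1)!}{(n-k)!}\;\tau^k_*(x)\,e_{n-k}(x).
\end{equation}
\end{theorem}
\begin{proof}
A functor $G\colon w\cC\to w\cC$ determines a class
$\langle G\rangle=\iota\circ|G|$ in the ring $[M,A(X)]$. Smash products of functors
give products of classes. Natural cofibration sequences give sums, by the
$2$-simplices of $wS_\bullet\cC$ \cite[Lemma 1.3.3]{W85}. So \eqref{cofseq} gives
\[
 \langle T_k^l\rangle=\langle\tau^k_*\rangle\langle\Theta^l\rangle
 -l\,\langle T_{k+1}^{l-1}\rangle ,
\]
where group actions are forgotten. Start from $\Theta^n=T_1^{n-1}$ and substitute
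repeatedly until $T_n^0=\tau^n_*$ is reached. The result is
\begin{equation}\label{newtonM}
 \langle\Theta^n\rangle=\sum_{k=1}^n(-1)^{k-1}\frac{(n-1)!}{(n-k)!}\,
 \langle\tau^k_*\rangle\langle\Theta^{n-k}\rangle .
\end{equation}

Let $g\colon A(X)\to A(X)$ be the difference of the two sides of
\eqref{newtonformula}. We have $\tau^k_*\iota=\langle\tau^k_*\rangle$. By
\eqref{extends} and lemma \ref{model} we also have
$e_i\iota c_m=\langle\Theta^i\rangle c_m$. Thus \eqref{newtonM} shows that
$g\iota c_m\simeq0$ for all $m$, and lemma \ref{detect} gives $gx\simeq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Take $P=S^j$ with $j>0$, and regard $\pi_jA(X)$ as the ideal of $[S^j,A(X)]$
consisting of the classes that vanish at the base point. The product of two such
classes is zero, because it factors through the null-homotopic diagonal
$S^j\to S^j\wedge S^j$.

Let $x\in\pi_jA(X)$. Every $\tau^k_*(x)$ lies in this ideal. So does $e_i(x)$ for
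$i\ge1$, since $\theta(0)=1$. Hence only the term $k=n$ of \eqref{newtonformula}
survives, and $e_n(x)=(-1)^{n-1}(n-1)!\,\tau^n_*(x)$.
\end{proof}

\end{document}
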